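\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\Pt}{\mathcal P}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\rot}{\mathfrak r}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2]{\|#1\|_{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Rotating Compressible Viscous Flows with Complete Slip Boundary:\\ Arbitrary Angular Velocity and Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the isentropic compressible Navier--Stokes equations in a three-dimensional axisymmetric container with complete slip boundary. X.~Liu proved that in a ball the uniformly rotating states with small angular velocity are asymptotically stable. We remove the restriction on the angular velocity. Every uniformly rotating state is nonlinearly stable, including those with a vacuum core: perturbations of small energy generate global strong solutions. In a convex container, convergence needs no smallness at all. For $\gamma>3/2$, every finite energy weak solution tends to the rotating state with its mass and angular momentum. The relative energy decays exponentially if that state has no vacuum, and is $O(t^{-\gamma/(2\gamma-1)})$ otherwise. We also show that vacuum rules out exponential decay, and that a vacuum core rules out every rate $t^{-1-\delta}$.
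\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Description and Related Works}

A viscous gas in a bounded container $\Omega\subset\R^3$ is described by the isentropic compressible Navier--Stokes system
\begin{equation}\label{NS}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P=\dv\St(u).
\end{cases}
\end{equation}
Here $\rho\ge0$ is the density, $u$ is the velocity, and
\[
P=\rho^\gamma,\quad \St(u)=\mu(\nabla u+\nabla u^\top)+\lambda\dv u\,\mathbb I,\quad \gamma>1,\ \ \mu>0,\ \ 2\mu+3\lambda>0.
\]
The wall $\Gamma=\partial\Omega$, with outer normal $n$, exerts no friction:
\begin{equation}\label{slip}
u\cdot n=0,\qquad \tau\cdot\St(u)n=0\quad\text{on $\Gamma$, for all tangent vectors $\tau$}.
\end{equation}
We prescribe $(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0)$. Throughout, $\Omega$ is a smooth bounded domain which is invariant under rotations about the $x_3$-axis. Angular momentum is then conserved, and the natural equilibria are rigid rotations. When the rotation is fast, the centrifugal force empties a neighbourhood of the axis.

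The stability of these equilibria was studied by Liu \cite{Liu} in the unit ball. He proved global existence and exponential convergence under three conditions. The angular velocity is small, so that there is no vacuum. The perturbation of $(\rho,u)$ is small in $H^7\times H^6$, together with corresponding norms of time derivatives. Finally, the perturbation preserves mass and angular momentum. The smallness of the angular velocity is used to absorb the terms generated by the rotation, including a linear term in his Korn-type inequality. The states with vacuum are left in \cite{Liu} as a problem for future work. Our purpose is to treat the whole family of rotating states.

For incompressible fluids, convergence to a rigid rotation is known from Watanabe \cite{Wat} and Kelliher et al.\ \cite{KLLNT}. For compressible fluids, the closest results concern equilibria at rest under a potential force. Feireisl and Petzeltov\'a \cite{FP} proved convergence, without a rate, of the weak solutions of \cite{Lions,FNP}. Exponential decay without a force was obtained in \cite{FZZ,PS}; see \cite{AF} for non-Newtonian fluids. Kang, Peng and Xiong \cite{KPX} and Song and Xiong \cite{SX} proved exponential decay for large potential forces and the no-slip condition. They assume that the equilibrium density is bounded away from zero.

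Global strong solutions with small energy and initial vacuum were constructed by Huang, Li and Xin \cite{HLX}, and by Cai and Li \cite{CL} for slip boundaries. Large potential forces were included by Li, Zhang and Zhao \cite{LZZ} and by Cai, Huang and Shi \cite{CHS}, again near a positive equilibrium density. We know of no earlier stability theorem for \eqref{NS}--\eqref{slip} at large angular velocity. For general three-dimensional flows in a fixed container, we also know of no earlier decay rate, or global strong solution, near an equilibrium with a vacuum region.

The proof has three parts.

First, the energy relative to any rotating state is a Lyapunov function. Higher order estimates are therefore needed only on time intervals of length one, and global existence does not depend on any decay. We use Hoff's estimates for the material derivative \cite{Hoff}, a splitting of the velocity and a logarithmic estimate as in \cite{SWZ}, and Zlotnik's argument \cite{Zl} for the density bound. The acceleration is corrected to a tangent field, as in \cite{CL,FJLL}.

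Second, we measure the velocity against the \emph{instantaneous} rigid rotation carrying the same angular momentum. Korn's inequality then has no error term. In a ball this rotation may precess, and the resulting force has to be estimated.

Third, we bound the relative energy by a power of the defect in the hydrostatic balance (Proposition \ref{prop:static}). Away from vacuum this is a Bogovskii argument of the kind used in \cite{FZZ,KPX}. Near vacuum we test the balance along a vector field which leads from the axis to the outer wall. This is the main new step.

The results are stated next. Section \ref{sec:pre} collects the tools, Section \ref{sec:est} contains the estimates, and Section \ref{sec:syn} combines them.

\subsection{Steady States and Main Results}

If $\Omega$ is a ball or a spherical shell, we put its centre at the origin and set $\rot=\R^3$. Otherwise we set $\rot=\R e_3$. The rigid motions tangent to $\Gamma$ are the fields $\xi\times x$ with $\xi\in\rot$; see \cite[Section 7]{KLLNT}. Let $V=\{w\in H^1(\Omega;\R^3):w\cdot n=0\text{ on }\Gamma\}$ and
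\[
H(\rho)=\frac{\rho^\gamma}{\gamma-1},\qquad H(\rho|\sigma)=H(\rho)-H(\sigma)-H'(\sigma)(\rho-\sigma).
\]
The mass, the angular momentum $L=L(\rho,u)\in\rot$, the energy and the dissipation are
\begin{gather*}
M=\int\rho,\qquad L\cdot\xi=\int\rho u\cdot(\xi\times x)\quad(\xi\in\rot),\\
E=\int\Bigl(\tfrac12\rho|u|^2+H(\rho)\Bigr),\qquad D(u)=\int\St(u):\nabla u .
\end{gather*}
For $\omega\in\rot$ and $\kappa\in\R$ put
\begin{equation}\label{state}
\Phi_\omega=\tfrac12|\omega\times x|^2,\qquad
\rho_{\omega,\kappa}=\Bigl(\frac{\gamma-1}{\gamma}(\Phi_\omega-\kappa)_+\Bigr)^{1/(\gamma-1)}.
\end{equation}
Since $\nabla\rho_{\omega,\kappa}^\gamma=\rho_{\omega,\kappa}\nabla\Phi_\omega$, the pair $(\rho_{\omega,\kappa},\omega\times x)$ is a steady solution. We call it a \emph{rotating state} if its mass is positive. In a convex domain it has no vacuum for $\kappa<0$, vacuum on the axis for $\kappa=0$, and a vacuum core for $\kappa>0$. The relative energy is
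\begin{align*}
\E_{\omega,\kappa}(\rho,u)&=\frac12\int\rho|u-\omega\times x|^2+\Pt_{\omega,\kappa}(\rho),\\
\Pt_{\omega,\kappa}(\rho)&=\int\Bigl(H(\rho|\rho_{\omega,\kappa})+(\kappa-\Phi_\omega)_+\rho\Bigr).
\end{align*}
Expanding the definitions gives
\begin{equation}\label{casimir}
\E_{\omega,\kappa}(\rho,u)=E-\omega\cdot L+\kappa M+\int\rho_{\omega,\kappa}^\gamma .
\end{equation}

\begin{lm}\label{lm:state}
For every $M>0$ and $L\in\rot$ there is exactly one rotating state $(\rho_\infty,u_\infty)$ with mass $M$ and angular momentum $L$. Let $\E$ be the energy relative to it. If $(\rho,u)$ has mass $M$ and angular momentum $L$, then
\begin{equation}\label{pyth}
\E(\rho,u)+\E_{\omega,\kappa}(\rho_\infty,u_\infty)=\E_{\omega,\kappa}(\rho,u)\quad\text{for all }\omega\in\rot,\ \kappa\in\R.
\end{equation}
\end{lm}

\begin{proof}
The function $(\omega,\kappa)\mapsto\int\rho_{\omega,\kappa}^\gamma+\kappa M-\omega\cdot L$ is $C^1$, and it tends to $+\infty$ at infinity. Indeed, $\Phi_\omega\ge2c|\omega|^2$ on a set whose measure is bounded below. If $\kappa\ge c|\omega|^2$, the term $\kappa M$ dominates. Otherwise the integral is at least a multiple of $(|\omega|^2+|\kappa|)^{\gamma/(\gamma-1)}$, and it dominates. At a minimum point, the vanishing of the gradient says that the state has mass $M$ and angular momentum $L$.

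By \eqref{casimir}, $\E(\rho,u)=E(\rho,u)-E(\rho_\infty,u_\infty)$, and \eqref{pyth} follows. Two states with the same $M$ and $L$ thus have nonnegative mutual relative energies whose sum is zero. Hence they coincide.
\end{proof}

By a \emph{finite energy weak solution} we mean, as in \cite{Lions,FNP}, a pair $\rho\ge0$, $u\in L^2_{loc}([0,\infty);V)$ with the following properties.
\begin{itemize}
\item The functions $\rho$ and $\rho u$ are weakly continuous in time.
\item The equation $\partial_tb(\rho)+\dv(b(\rho)u)+(\rho b'(\rho)-b(\rho))\dv u=0$ holds against test functions that are smooth up to $\Gamma$. Here $b(\rho)=\rho$, or $b$ is $C^1$ and constant for large $\rho$.
\item The momentum equation holds against $C^1$ fields tangent to $\Gamma$.
\item We have $E(t)+\int_s^tD(u)\le E(s)<\infty$ for $s=0$ and a.e.\ $s>0$, and for a.e.\ $t>s$.
\end{itemize}
Such a solution conserves $M$ and $L$. From now on $(\rho_\infty,u_\infty)$ denotes the state that Lemma \ref{lm:state} assigns to the solution, and $\E(t)$ is the energy relative to it. By \eqref{casimir}, every relative energy satisfies the same inequality as $E$. We use its nonincreasing representative.

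Fix $3<p<6$. A \emph{strong solution} is a solution of \eqref{NS}--\eqref{slip} such that, for all $T<\infty$,
\begin{gather*}
\rho\in L^\infty(0,T;W^{1,p})\cap C([0,T]\times\overline\Omega),\qquad \rho u\in C([0,T];L^2),\\
u\in L^\infty(0,T;V)\cap L^2(0,T;H^2)\cap L^1(0,T;W^{1,\infty}),\\
\sqrt t\,(\partial_tu+u\cdot\nabla u)\in L^2(0,T;H^1).
\end{gather*}

\begin{thm}[Stability for Every Angular Velocity]\label{thm:main}
Let $(\bar\rho,\bar u)$ be any rotating state, with parameters $(\bar\omega,\bar\kappa)$, and let $K>0$. There is $\delta_0>0$ such that all data with
\[
\rho_0\in W^{1,p},\quad 0\le\rho_0\le K,\quad u_0\in V,\quad \norm{u_0}{H^1}\le K,\quad \E_{\bar\omega,\bar\kappa}(\rho_0,u_0)\le\delta_0
\]
generate a unique global strong solution. The norms $\norm{\rho}{L^\infty}$ and $\norm{u}{H^1}$ stay bounded, and $\E_{\bar\omega,\bar\kappa}(\rho,u)$ does not increase. For each $s<\infty$ there are $C,\alpha>0$ with
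\begin{equation}\label{norms}
\norm{\rho(t)-\rho_\infty}{L^s}+\norm{u(t)-u_\infty}{W^{1,6}}\le C\,\E(t-2)^\alpha\quad\text{for a.e. }t\ge2.
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] If $\min_{\overline\Omega}\bar\rho>0$, then $\E(t)\le C\E(0)e^{-ct}$. If also $\min\rho_0>0$, then $\norm{\rho-\rho_\infty}{W^{1,p}}+\norm{u-u_\infty}{H^2}$ decays exponentially.
\item[(ii)] If $\Omega$ is convex, then $\E(t)\le C(1+t)^{-\gamma/(2\gamma-1)}$, whether or not $\bar\rho$ has vacuum.
\end{enumerate}
\end{thm}

\begin{thm}[Global Attraction]\label{thm:weak}
Let $\Omega$ be convex, and let $(\rho,u)$ be a finite energy weak solution with $M>0$. Suppose that $\gamma>3/2$, or that $\rho$ is bounded. Then
\[
\E(t)\le\begin{cases}C\,\E(0)\,e^{-ct}&\text{if }\min_{\overline\Omega}\rho_\infty>0,\\[2pt]
C\,(1+t)^{-\gamma/(2\gamma-1)}&\text{if }\min_{\overline\Omega}\rho_\infty=0.\end{cases}
\]
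The constants $C,c>0$ depend only on $\Omega,\mu,\lambda,\gamma,M,L$, a bound for $E(0)$ and, if $\gamma\le3/2$, a bound for $\rho$.
\end{thm}

\begin{thm}[Slow Decay Caused by Vacuum]\label{thm:slow}
Consider any solution from Theorem \ref{thm:main} with $\min\rho_0>0$.
\begin{enumerate}
\item[(i)] If $\min_{\overline\Omega}\rho_\infty=0$, then $e^{ct}\E(t)\to\infty$ for every $c>0$.
\item[(ii)] If $\rho_\infty$ vanishes on a set of positive measure, then
\[
\int_1^\infty\bigl(\E(t)/t\bigr)^{1/2}\,dt=\infty .
\]
In particular $\E(t)$ is not $O(t^{-1-\delta})$ for any $\delta>0$.
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem \ref{thm:main} covers the states and the data of \cite{Liu}. The perturbation need not preserve $M$ or $L$, and it may be large in $L^\infty\times H^1$. On the other hand, we do not pursue convergence in the higher Sobolev norms used in \cite{Liu}.
\end{rmk}

\begin{rmk}
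For the solutions of Theorem \ref{thm:main} with positive density, the decay is exponential exactly when $\rho_\infty$ has no vacuum. With a vacuum core in a convex domain, the best decay exponent lies between $\gamma/(2\gamma-1)$ and $1$. This gap closes as $\gamma\to1$, but we have not determined the exact exponent. Convexity keeps the region occupied by the gas connected. When that region is disconnected, $\kappa$ may differ between its components, and there are further steady states.
\end{rmk}

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

Integrals without a domain are over $\Omega$. We write $\norm{\cdot}{s}$ for the $L^s(\Omega)$ norm, $\langle g\rangle$ for the mean of $g$, and $\nu=2\mu+\lambda>0$. The relation $A\lesssim B$ means $A\le CB$, and $A\simeq B$ means $A\lesssim B\lesssim A$. Constants may depend on the angular velocity. The letter $\alpha$ denotes a positive exponent that can change from line to line. We extend $n$ smoothly to $\overline\Omega$. By Korn's inequality,
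\[
(w,z)_V=\int\bigl(\St(w):\nabla z+w\cdot z\bigr)
\]
is a scalar product on $V$ whose norm is equivalent to that of $H^1$.

\subsection{Korn's Inequality}

Define the inertia operator $I(\rho):\rot\to\rot$ by $I(\rho)\xi=L(\rho,\xi\times x)$.

\begin{lm}\label{lm:korn}
Let $\rho\ge0$ have mass bounded below, and let $\rho$ be bounded in $L^{s_0}$ for some $s_0>3/2$. Then $I(\rho)\ge c>0$, and
\[
\norm{w}{H^1}^2\lesssim D(w)+\int\rho|w|^2\qquad(w\in V).
\]
The last term can be omitted if $L(\rho,w)=0$.
\end{lm}

\begin{proof}
A cylinder of radius $\ell$ contains mass $O(\ell^{2-2/s_0})$. Hence, for any line, half of the mass lies at distance at least $c$ from it. This gives the bound for $I(\rho)$. Korn's inequality modulo rigid motions (see \cite{Wat,KLLNT} and \cite[Section 2.2]{Liu}) gives $w=w_0+\xi\times x$ with $\xi\in\rot$ and $\norm{w_0}{H^1}^2\lesssim D(w)$. Both claims follow from
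\[
|\xi|^2\lesssim I(\rho)\xi\cdot\xi=L(\rho,w)\cdot\xi-L(\rho,w_0)\cdot\xi
\]
and $|L(\rho,w_0)|\lesssim\norm{w_0}{H^1}$.
\end{proof}

\subsection{Elliptic Estimates}

Let $\phi=\N g$ be the solution of mean zero of $\Delta\phi=g-\langle g\rangle$, $\partial_n\phi=0$. We use the classical bound $\norm{\N g}{W^{2,s}}\lesssim\norm{g}{s}$ for $1<s<\infty$. We also use the bounds $|\nabla_x^jG(x,y)|\lesssim|x-y|^{-1-j}$, $j=1,2$, for the kernel $G$ of $\N$. They imply
\begin{align}
\norm{\nabla\N g}{s}&\lesssim\norm{g}{s}\qquad(1\le s\le\infty),\label{Nlow}\\
\norm{\nabla^2\N g}{\infty}&\lesssim\bigl(\norm{g}{\infty}+\norm{g}{\infty}^{1/2}\bigr)\log\bigl(e+\norm{\nabla g}{p}\bigr).\label{Nlog}
\end{align}
For \eqref{Nlog}, note that $\N$ annihilates constants, so that
\[
\nabla^2\N g(x)=\int\nabla_x^2G(x,y)\bigl(g(y)-g(x)\bigr)\,dy .
\]
Then use $|g(y)-g(x)|\lesssim\min\{\norm{g}{\infty},\norm{\nabla g}{p}|x-y|^{1-3/p}\}$.

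The problem
\[
w-\dv\St(w)=h,\qquad w\cdot n=0,\quad \tau\cdot\St(w)n=\tau\cdot h_\Gamma\ \text{ on }\Gamma
\]
is coercive. By \cite{ADN}, its solution satisfies
\begin{equation}\label{ADN}
\norm{w}{W^{2,s}}\lesssim\norm{h}{s}+\norm{h_\Gamma}{W^{1-1/s,s}(\Gamma)}\qquad(1<s<\infty).
\end{equation}

\begin{lm}\label{lm:split}
Let $2\le s<\infty$ and $g,h\in L^s$. Suppose that $w\in V$ satisfies $(w,z)_V=\int(g\dv z+h\cdot z)$ for all $z\in V$. Then
\[
w=\nu^{-1}\nabla\N g+\tilde w,\qquad \norm{\tilde w}{W^{2,s}}\lesssim\norm{g}{s}+\norm{h}{s}.
\]
\end{lm}

\begin{proof}
By density we may take $g$ smooth. The field $z_0=\nabla\N g$ is tangent to $\Gamma$, and $\dv\St(z_0)=\nu\nabla g$. Differentiating $z_0\cdot n=0$ along $\Gamma$ gives $\tau\cdot\St(z_0)n=-2\mu\,z_0\cdot(\tau\cdot\nabla)n$. Thus
\[
(\tilde w,z)_V=\int(h-\nu^{-1}z_0)\cdot z+\frac{2\mu}{\nu}\int_\Gamma z_0\cdot(z\cdot\nabla)n\,dS .
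\]
Now apply \eqref{ADN} and $\norm{z_0}{W^{1,s}}\lesssim\norm{g}{s}$.
\end{proof}

We use three more standard facts, for which we refer to \cite[Chapter III]{Galdi}.
\begin{itemize}
\item On a bounded Lipschitz domain, Bogovskii's operator solves $\dv z=g$ with zero boundary values whenever $g$ has mean zero. It satisfies $\norm{z}{W^{1,s}}\lesssim\norm{g}{s}$ for $1<s<\infty$.
\item By duality, $\norm{g-\langle g\rangle}{2}\lesssim\norm{\nabla g}{H^{-1}}$.
\item The Helmholtz projection is bounded on $L^s(\Omega)$ for $1<s<\infty$.
\end{itemize}

\subsection{Perturbed Formulation in a Rotating Frame}\label{sec:frame}

Let $t\mapsto\omega(t)\in\rot$ be Lipschitz. Let $Q(t)$ be the rotations with $Q'x=\omega\times Qx$ and $Q(0)=\mathbb I$; they map $\Omega$ onto itself. Set
\[
v(t,x)=Q^\top u(t,Qx)-(Q^\top\omega)\times x,
\]
and write again $\rho$ and $\omega$ for $\rho(t,Qx)$ and $Q^\top\omega$. Then $D(v)=D(u)$, the field $v$ satisfies \eqref{slip}, and
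\begin{equation}\label{RNS}
\begin{cases}
\partial_t\rho+\dv(\rho v)=0,\\
\rho\dot v+2\rho\,\omega\times v+\nabla P=\dv\St(v)+\rho(\nabla\Phi_\omega-\omega'\times x).
\end{cases}
\end{equation}
The dot denotes $\partial_t+v\cdot\nabla$.

For a weak solution, the renormalized equation holds with $v$ in place of $u$. For tangent $C^1$ fields $w$ we also have, in the sense of distributions in $t$,
\begin{equation}\label{weak}
\begin{aligned}
\frac d{dt}\int\rho v\cdot w&=\Lambda^\sharp(w)+\int\bigl(\rho v\cdot\partial_tw+\rho v\otimes v:\nabla w\bigr)\\
&\qquad-\int\bigl(2\rho(\omega\times v)\cdot w+\St(v):\nabla w\bigr),\\
\Lambda^\sharp(w)&:=\int\bigl(\rho^\gamma\dv w+\rho(\nabla\Phi_\omega-\omega'\times x)\cdot w\bigr).
\end{aligned}
\end{equation}
To see this, work in the original frame. Test the momentum equation with $W=Qw(t,Q^\top x)$, test the continuity equation with $(\omega\times x)\cdot W$, and subtract.

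\section{Energy Estimates}\label{sec:est}

In Sections \ref{sec:vel} and \ref{sec:den} we fix a rotating state $(\bar\rho,\omega\times x)$. We use \eqref{RNS} with this constant $\omega$, and write $\Phi=\Phi_\omega$, $\bar P=\bar\rho^\gamma$ and $q=\rho-\bar\rho$. In these two sections $\E(t)$ denotes the energy relative to this state, whatever its mass and angular momentum.

A solution on $[0,T)$ is called \emph{regular} if $\rho>0$ on $\overline\Omega$ and, on compact subintervals,
\begin{equation}\label{regular}
\rho\in C_tW^{1,p},\qquad v\in L^\infty_tH^2\cap L^2_tW^{2,p},\qquad \partial_tv\in L^\infty_tL^2\cap L^2_tV .
\end{equation}
We consider a regular solution with
\begin{equation}\label{apriori}
\rho_0\le K,\qquad\norm{v_0}{H^1}\le K,\qquad \E(0)\le\delta_0,\qquad \rho\le2K\ \text{ on }[0,T).
\end{equation}
Here $K\ge1+\max\bar\rho$, and $\delta_0\le1$ will be taken small. Unless stated otherwise, constants are independent of $T$, $\min\rho$ and $\norm{\nabla\rho}{p}$. They are uniform for states near a given one. The letter $J$ denotes any subinterval of $[0,T)$ of length at most one, $\E_J$ is the value of $\E$ at its left end, and $\hat t=\min\{t,1\}$.

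\subsection{On the Velocity and the Acceleration}\label{sec:vel}

Put $A_1=\norm{v}{H^1}^2$ and $A_2=\int\rho|\dot v|^2$. We have $\E'=-D(v)$ and $H(\rho|\bar\rho)\gtrsim|q|^{\max\{2,\gamma\}}$. With Lemma \ref{lm:korn} this gives
\begin{equation}\label{basic}
\int_JA_1\,dt\lesssim\E_J,\qquad \norm{q}{s}\lesssim\E^\alpha\quad(s<\infty).
\end{equation}
Since $\nabla\bar P=\bar\rho\nabla\Phi$, Lemma \ref{lm:split} applies to $v$ with $g=P-\bar P$ and $h=v-\rho\dot v-2\rho\,\omega\times v+q\nabla\Phi$. For $2\le s\le6$ it yields
\begin{equation}\label{vsplit}
v=\nu^{-1}\nabla\N(P-\bar P)+\tilde v,\qquad
\norm{\tilde v}{W^{2,s}}\lesssim\norm{\rho\dot v}{s}+\norm{v}{s}+\norm{q}{s}.
\end{equation}
In particular,
\begin{equation}\label{W16}
\norm{v}{W^{1,6}}^2\lesssim A_2+A_1+\norm{q}{6}^2 .
\end{equation}

With $\T=\St(v)-P\mathbb I$ and $f=\nabla\Phi-2\omega\times v$, the momentum equation reads
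\begin{equation}\label{var}
\int\bigl(\rho(\dot v-f)\cdot\varphi+\T:\nabla\varphi\bigr)=0\qquad(\varphi\in V).
\end{equation}
Define $\B(\varphi,v)=\bigl(\varphi\cdot(v\cdot\nabla)n\bigr)n$. If $\varphi$ and $v$ are tangent to $\Gamma$, so is $v\cdot\nabla\varphi+\B(\varphi,v)$, because $v\cdot\nabla(\varphi\cdot n)=0$ on $\Gamma$. Consequently
\[
a:=\dot v+\B(v,v)\in V .
\]

\begin{lm}\label{lm:first}
If $\delta_0$ is small, then $A_1\lesssim1$ and $\int_JA_2\,dt\lesssim1$.
\end{lm}

\begin{proof}
Take $\varphi=a$ in \eqref{var}. The relations $(\nabla v)^{\displaystyle\cdot}=\nabla\dot v-\nabla v\nabla v$ and $\dot P=-\gamma P\dv v$ give
\begin{align*}
\int\St(v):\nabla a&=\frac12\frac d{dt}D(v)+O\bigl(\norm{v}{W^{1,3}}^3\bigr),\\
\int\bigl(P\dv a+\rho\nabla\Phi\cdot a\bigr)&=\frac d{dt}\int\bigl(P\dv v+\rho\nabla\Phi\cdot v\bigr)+O(A_1),\\
\int\rho(\dot v+2\omega\times v)\cdot a&\ge\tfrac12A_2-C(A_1+A_1^2).
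\end{align*}
By interpolation and \eqref{W16},
\[
\norm{v}{W^{1,3}}^3\lesssim A_1^{3/4}(1+A_1+A_2)^{3/4}.
\]
Also $\int(\bar P\dv v+\bar\rho\nabla\Phi\cdot v)=0$. Young's inequality therefore gives
\begin{equation}\label{first}
\begin{gathered}
\mathcal F'+\tfrac14A_2\lesssim A_1^{3/4}+A_1^3,\\
\mathcal F:=\tfrac12D(v)-\int\bigl((P-\bar P)\dv v+q\nabla\Phi\cdot v\bigr).
\end{gathered}
\end{equation}
By Lemma \ref{lm:korn} and \eqref{basic},
\begin{equation}\label{Fequiv}
cA_1-C\E^\alpha\le\mathcal F\lesssim A_1+A_1^{1/2}.
\end{equation}
Hence $\mathcal F_1=\mathcal F+C_0\simeq1+A_1$ for a suitable constant $C_0$, and \eqref{first} implies $(\mathcal F_1^{-5/4})'\ge-CA_1^{3/4}$.

Given $t$, take $t_0=0$ if $t\le1$. Otherwise use \eqref{basic} to choose $t_0\in[t-1,t]$ with $A_1(t_0)\lesssim\delta_0$. In both cases $\mathcal F_1(t_0)\lesssim1$, and
\[
\mathcal F_1(t)^{-5/4}\ge\mathcal F_1(t_0)^{-5/4}-C\delta_0^{3/4}.
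\]
This bounds $A_1$ when $\delta_0$ is small. Integrating \eqref{first} then bounds $\int_JA_2$.
\end{proof}

\begin{lm}\label{lm:second}
We have $\hat tA_2\lesssim1$ and $\int_J\hat t\,\norm{\dot v}{H^1}^2\,dt\lesssim1$. Moreover,
\begin{equation}\label{small}
A_1(t)+A_2(t)\lesssim\E(t-2)^\alpha\qquad(t\ge2).
\end{equation}
\end{lm}

\begin{proof}
Let $\varphi\in V$ be smooth and independent of time. Differentiate \eqref{var} in $t$, and subtract \eqref{var} with the test field $v\cdot\nabla\varphi+\B(\varphi,v)$. Integrate by parts in the term $\T:(v\cdot\nabla)\nabla\varphi$; there is no boundary term, as $v\cdot n=0$. With $f_1=f+\B(v,v)$, so that $\dot v-f=a-f_1$, the result is
\begin{align*}
&\langle\partial_t(\rho a),\varphi\rangle-\int\rho a\cdot(v\cdot\nabla\varphi)+\int\Sigma:\nabla\varphi\\
&\qquad=\int\Bigl(\rho\dot f_1\cdot\varphi+\rho(a-f_1)\cdot\B(\varphi,v)+\T:\nabla\B(\varphi,v)\Bigr),
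\end{align*}
where $\Sigma=\dot\T+\T\dv v-\T\nabla v^\top$.

By \eqref{regular}, this identity extends to all $\varphi\in V$, and $a\in L^2_tV$, $\partial_t(\rho a)\in L^2_tV'$. We may thus take $\varphi=a$. By the continuity equation, the first two terms then equal $\frac12\frac d{dt}\int\rho|a|^2$. With $Z=1+|v|+|\nabla v|$ we have the pointwise bounds
\begin{gather*}
|\Sigma-\St(a)|\lesssim Z^2,\qquad|\T:\nabla\B(a,v)|\lesssim Z^2(|a|+|\nabla a|),\\
|\dot f_1\cdot a|+|(a-f_1)\cdot\B(a,v)|\lesssim(1+|v|)|a|^2+(1+|v|^3)|a| .
\end{gather*}
Put $y=1+\int\rho|a|^2$. Since $A_1\lesssim1$, we have $y\simeq1+A_2$. Moreover, by \eqref{W16},
\[
\int\rho(1+|v|)|a|^2\lesssim y^{1/2}\norm{a}{H^1},\qquad \norm{Z}{4}^4\le\norm{Z}{2}\norm{Z}{6}^3\lesssim y^{3/2}.
\]
Lemma \ref{lm:korn} and Young's inequality now give
\begin{equation}\label{second}
y'+c\norm{a}{H^1}^2\lesssim y^2 .
\end{equation}
Multiply this by $t-t_0$, where $t_0=\max\{0,\inf J-1\}$, and apply Gronwall's inequality with the integrable coefficient $y$. Since $\norm{\dot v}{H^1}^2\lesssim\norm{a}{H^1}^2+y$, the first two claims follow.

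For \eqref{small}, choose $t_0\in[t-2,t-1]$ with $A_1(t_0)\lesssim\E(t-2)$. By \eqref{first} and \eqref{Fequiv},
\[
\sup_{[t-1,t]}A_1+\int_{t-1}^tA_2\lesssim\E(t-2)^\alpha .
\]
Hence $\int_{t-1}^t(y-1)\lesssim\E(t-2)^\alpha$. By \eqref{second}, $y'\le C$ on $[t-1,t]$. Averaging over $[t-\ell,t]$ gives $y(t)-1\lesssim\ell^{-1}\E(t-2)^\alpha+\ell$ for $0<\ell\le1$. Take $\ell=\E(t-2)^{\alpha/2}$.
\end{proof}

\subsection{On the Density}\label{sec:den}

By \eqref{vsplit} and the continuity equation,
\begin{equation}\label{logrho}
\nu(\log\rho)^{\displaystyle\cdot}=-(P-\bar P)+\Xi,\qquad \Xi:=\langle P-\bar P\rangle-\nu\dv\tilde v .
\end{equation}

\begin{lm}\label{lm:density}
We have $\int_J\norm{\Xi}{\infty}\,dt\lesssim\E_J^\alpha$. If $\delta_0$ is small, then $\rho\le3K/2$ on $[0,T)$. If $T<\infty$, then also
\[
\sup_{t<T}\norm{\nabla\rho}{p}+\int_0^T\norm{\nabla v}{\infty}\,dt\le C\bigl(T,\norm{\nabla\rho_0}{p}\bigr).
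\]
\end{lm}

\begin{proof}
We have $\norm{\nabla\tilde v}{\infty}\lesssim\norm{\tilde v}{H^1}^{1/4}\norm{\tilde v}{W^{2,6}}^{3/4}$. Therefore
\[
\int_J\norm{\nabla\tilde v}{\infty}\lesssim\Bigl(\int_J\norm{\tilde v}{H^1}^2\Bigr)^{1/8}\Bigl(\int_J\hat t\,\norm{\tilde v}{W^{2,6}}^2\Bigr)^{3/8}\Bigl(\int_J\hat t^{-3/4}\Bigr)^{1/2}.
\]
The first factor is $O(\E_J^\alpha)$ by \eqref{basic}. The second is bounded by \eqref{vsplit} and Lemma \ref{lm:second}. This proves the bound for $\Xi$.

Suppose that on a particle path $\rho(t_0)=K$ and $\rho\ge K$ during $[t_0,t]$. Then $P-\bar P\ge1$ there, and \eqref{logrho} gives
\[
\nu\log\frac{\rho(t)}K\le-(t-t_0)+C\delta_0^\alpha(1+t-t_0)\le C\delta_0^\alpha .
\]
Hence $\rho\le3K/2$ for small $\delta_0$.

Finally, let $\vartheta=3/2-3/p<1$. Interpolation gives
\begin{equation}\label{interp}
\norm{\rho\dot v}{p}\lesssim A_2^{(1-\vartheta)/2}\norm{\dot v}{H^1}^{\vartheta}.
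\end{equation}
Since $\hat t^{-\vartheta}$ is integrable, H\"older's inequality and Lemmas \ref{lm:first} and \ref{lm:second} give $\int_J\norm{\tilde v}{W^{2,p}}\lesssim1$. Differentiate the continuity equation in $x$, and use \eqref{vsplit} and \eqref{Nlog}:
\begin{gather*}
\frac d{dt}\norm{\nabla\rho}{p}\lesssim(1+\norm{\nabla v}{\infty})\norm{\nabla\rho}{p}+1+\norm{\tilde v}{W^{2,p}},\\
\norm{\nabla v}{\infty}\lesssim\log(e+\norm{\nabla\rho}{p})+\norm{\tilde v}{W^{2,p}} .
\end{gather*}
Gronwall's inequality for $\log(e+\norm{\nabla\rho}{p})$ completes the proof.
\end{proof}

\subsection{On the Hydrostatic Balance}

The estimates of this section do not involve time. Write $x_h=(x_1,x_2,0)$, $r=|x_h|$ and $R=\max_{\overline\Omega}r$. When $\Omega$ is convex, we place the origin on the axis, at a height where $r=R$ is attained. It is an interior point, since $\Gamma$ is smooth.

\begin{lm}\label{lm:field}
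Let $\Omega$ be convex and $0<r_1<R$. Then $\Omega\cap\{r>r_1\}$ is a connected Lipschitz domain. There is a smooth function $m$ on $\overline\Omega$ such that
\[
X_0=x_h-r^2m\,x
\]
is tangent to $\Gamma$ and satisfies $X_0\cdot x_h\ge cr^2$ for $r\le r_1$. For large $N$, the field $X=e^{Nr^2}X_0$ also satisfies $\dv X\ge1$ for $r\le r_1$.
\end{lm}

\begin{proof}
The set $\Omega\cap\{r>r_1\}$ is obtained by rotating a convex planar set, so it is connected. By convexity, $n$ is parallel to $e_r=x_h/r$ only where $r=R$. Hence $\{r=r_1\}$ meets $\Gamma$ transversally.

On $\Gamma$ we have $x\cdot n>0$. Since $Re_r\in\overline\Omega$, we also have $x\cdot n\ge Rn_r$, where $n_r=n\cdot e_r$. Put $m=n_r/(r\,x\cdot n)$ on $\Gamma$. This function is smooth, because near the axis $\Gamma$ is the graph of a smooth function of $r^2$. With this choice $X_0\cdot n=0$ and $r^2m\le r/R$ on $\Gamma$.

Extend $m$ smoothly, and multiply it by a cut-off which equals one on $\Gamma$ and is supported close to $\Gamma$. Then $X_0\cdot x_h=r^2(1-r^2m)\ge cr^2$ for $r\le r_1$. Finally,
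\[
\dv X_0=2+O(r^2),\qquad \dv X=e^{Nr^2}(\dv X_0+2NX_0\cdot x_h). \qedhere
\]
\end{proof}

\begin{prop}\label{prop:static}
Let $(\bar\rho,\bar\omega\times x)$ be a rotating state, and let $k>0$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\min\bar\rho>0$. In this case set $\beta=1$.
\item[(b)] $\min\bar\rho=0$ and $\Omega$ is convex. In this case set $\beta=3-1/\gamma$.
\end{enumerate}
There is $\delta_1>0$ with the following property. Let $\omega,\eta\in\rot$ and $0\le\sigma\le2k$ satisfy $\norm{\sigma-\bar\rho}{1}+|\omega-\bar\omega|\le\delta_1$. Suppose that the functional
\begin{equation}\label{Lambda}
\Lambda(w)=\int\bigl(\sigma^\gamma\dv w+\sigma(\nabla\Phi_\omega-\eta\times x)\cdot w\bigr)
\end{equation}
has norm at most $\eps\le1$ on $V$. Then, for some $\kappa$ with $|\kappa|\lesssim1$,
\[
|\eta|^2+\Pt_{\omega,\kappa}(\sigma)^\beta\lesssim\eps^2 .
\]
\end{prop}

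\begin{proof}
We may assume $\eps>0$. In case (a) put $\Omega_1=\Omega$. In case (b) we have $\bar\omega\ne0$. If $\Omega$ is a ball, we choose coordinates with $\bar\omega\parallel e_3$, and apply to $(\sigma,\omega,\eta)$ a rotation close to the identity so that $\omega\parallel e_3$. Thus $\Phi_\omega=|\omega|^2r^2/2$ with $|\omega|\simeq1$. We then put $\Omega_1=\Omega\cap\{r>r_1\}$, where $r_1<R$ is such that $\bar\rho>0$ on $\overline\Omega_1$.

Choose $\kappa$ so that $\rho_*=\rho_{\omega,\kappa}$ and $\sigma$ have the same integral over $\Omega_1$. For small $\delta_1$, this $\kappa$ is close to the parameter of $\bar\rho$. Hence $\rho_*\ge c$ on $\Omega_1$, and $q=\sigma-\rho_*$ is as small as we wish in $L^4$. Write $\pi=\sigma^\gamma-\rho_*^\gamma$ and $\Phi=\Phi_\omega$. Since $\nabla\rho_*^\gamma=\rho_*\nabla\Phi$,
\[
\Lambda(w)=\Lambda_0(w)-\int\sigma(\eta\times x)\cdot w,\qquad \Lambda_0(w):=\int(\pi\dv w+q\nabla\Phi\cdot w).
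\]

\emph{Step 1. The region $\Omega_1$.} For $z\in H^1_0(\Omega_1)$ we compute
\begin{align*}
\Lambda\Bigl(\frac z{\rho_*}\Bigr)&=\int_{\Omega_1}\Bigl(\frac{\pi\dv z}{\rho_*}-(\pi-\gamma\rho_*^{\gamma-1}q)\frac{z\cdot\nabla\rho_*}{\rho_*^2}\Bigr)\\
&\qquad-\int_{\Omega_1}\Bigl(1+\frac q{\rho_*}\Bigr)(\eta\times x)\cdot z .
\end{align*}
On $\Omega_1$ we have $\pi q\simeq q^2$ and $|\pi-\gamma\rho_*^{\gamma-1}q|\lesssim q^2$. Let $d=\norm{q}{L^2(\Omega_1)}$.

If $\eta\neq0$, first take $z=\curl(\phi\eta)/|\eta|$ with a fixed $\phi\in C_c^\infty(\Omega_1)$ of integral one. Then $\dv z=0$ and $\int(\eta\times x)\cdot z=2|\eta|$, so
\[
|\eta|\lesssim\eps+d^2+|\eta|d .
\]
Next let $z$ be Bogovskii's solution of $\dv z=q$ in $\Omega_1$. Then $\norm{z}{H^1}\lesssim d$ and $\norm{z}{\infty}\lesssim\norm{q}{4}$, so
\[
d^2\lesssim\eps d+\norm{q}{4}d^2+|\eta|d .
\]
Since $d$ and $\norm{q}{4}$ are small, these two inequalities give
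\begin{equation}\label{step1}
|\eta|+\norm{q}{L^2(\Omega_1)}\lesssim\eps,\qquad|\Lambda_0(w)|\lesssim\eps\norm{w}{H^1}\quad(w\in V).
\end{equation}
In case (a), $\Pt_{\omega,\kappa}(\sigma)\lesssim d^2$, and the proof is complete. From now on we are in case (b), and we put
\[
\theta=\frac2\beta=\frac{2\gamma}{3\gamma-1}.
\]

\emph{Step 2. Testing along $X$.} Let $F\in H^1$ satisfy $\int F=\int\pi$ and
\[
\int\nabla F\cdot\nabla\phi=\int q\nabla\Phi\cdot\nabla\phi\qquad(\phi\in H^1).
\]
Then $\norm{\nabla F}{2}\lesssim\norm{rq}{2}$. The function $G=\pi-F$ has mean zero, and
\[
\Lambda_0(\nabla\N G)=\int\pi G+\int\nabla F\cdot\nabla\N G=\int G^2 .
\]
Thus $\norm{G}{2}\lesssim\eps$.

Now test with $FX\in V$. Put $g=X\cdot\nabla\Phi$, so that $|g|\lesssim r^2$. Since $\int F\dv(FX)=\frac12\int F^2\dv X$, we obtain
\begin{align*}
\frac12\int F^2\dv X+\int gq\pi&=\Lambda_0(FX)-\int G\dv(FX)+\int gqG\\
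&\lesssim\eps\bigl(\norm{F}{2}+\norm{rq}{2}\bigr).
\end{align*}
Outside $\Omega_1$ we have $\dv X\ge1$ and $g\gtrsim r^2$. On $\Omega_1$, the functions $q$, $\pi$ and $F$ are $O(\eps)$ in $L^2$. Hence
\[
\norm{F}{2}^2+\int r^2q\pi\lesssim\eps\bigl(\norm{F}{2}+\norm{rq}{2}\bigr)+\eps^2 .
\]
Because $q\pi\ge|q|^{\gamma+1}$, H\"older's inequality gives $\norm{rq}{2}\lesssim(\int r^2q\pi)^{1/(\gamma+1)}$. By Young's inequality,
\begin{equation}\label{step2}
\norm{\pi}{2}^2+\int r^2q\pi\lesssim\eps^{1+1/\gamma}.
\end{equation}

\emph{Step 3. The internal energy.} With $\varrho=\max\{\sigma,\rho_*\}$ we have $|\pi|\simeq\varrho^{\gamma-1}|q|$, $H(\sigma|\rho_*)\simeq\varrho^{\gamma-2}q^2$ and $|q|\le\varrho$. Therefore
\[
H(\sigma|\rho_*)\lesssim\min\bigl\{|\pi|,\,(q\pi)^{\gamma/(\gamma+1)}\bigr\}.
\]
Use the first bound for $r<\ell$ and the second for $r>\ell$. Since $\int_{r>\ell}r^{-2\gamma}\lesssim\ell^{2-2\gamma}$, H\"older's inequality and \eqref{step2} give
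\[
\int H(\sigma|\rho_*)\lesssim\ell\,\eps^{(\gamma+1)/(2\gamma)}+\eps\,\ell^{-2(\gamma-1)/(\gamma+1)} .
\]
Take $\ell=\eps^{(\gamma+1)/(6\gamma-2)}$. The second term equals $\eps^\theta$. The first is at most $\eps^\theta$, because $(\gamma+1)(4\gamma-1)\ge4\gamma^2$. Thus
\begin{equation}\label{step3}
\int H(\sigma|\rho_*)\lesssim\eps^\theta .
\end{equation}

\emph{Step 4. The mass in the core.} Let $\psi=(\kappa-\Phi)_+$. On the set $\{\psi>0\}$, which lies in $\{r\le r_1\}$, we have $\rho_*=0$, $q=\sigma$ and $\pi=\sigma^\gamma$. Now take $\ell=\eps^{(\gamma-1)/(3\gamma-1)}$ and
\[
w=\frac{\psi X_0}{\max\{r,\ell\}^2}\in V,\qquad\norm{w}{H^1}\lesssim\ell^{-1}.
\]
Recall that $\dv(x_h/r^2)=0$ for $r>0$, and that $|\nabla\psi|\lesssim r$. On $\{\psi>0\}$ this gives
\[
\dv w=2\ell^{-2}\psi\,\mathbf 1_{\{r<\ell\}}+O(1),\qquad w\cdot\nabla\Phi\gtrsim\psi\,\mathbf 1_{\{r>\ell\}} .
\]
By \eqref{step1} and \eqref{step3},
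\[
\ell^{-2}\int_{r<\ell}\psi\sigma^\gamma+\int_{r>\ell}\psi\sigma\lesssim\frac\eps\ell+\int_{\psi>0}\sigma^\gamma\lesssim\eps^\theta .
\]
By H\"older's inequality,
\[
\int_{r<\ell}\psi\sigma\lesssim(\ell^2\eps^\theta)^{1/\gamma}\ell^{2-2/\gamma}=\ell^2\eps^{\theta/\gamma}=\eps^\theta .
\]
Together with \eqref{step3}, this proves $\Pt_{\omega,\kappa}(\sigma)\lesssim\eps^\theta$.
\end{proof}

\section{Synthesis and Asymptotic Stability}\label{sec:syn}

\subsection{Decay of the Relative Energy}

From now on $\E(t)$ is again the energy relative to $(\rho_\infty,u_\infty)$.

\begin{prop}\label{prop:decay}
Let $(\bar\rho,\bar u)$ and $\beta$ be as in Proposition \ref{prop:static}. Let $(\rho,u)$ be a finite energy weak solution whose density is bounded in $L^\infty(0,\infty;L^{s_0})$ for some $s_0>3/2$. Assume one of the following.
\begin{enumerate}
\item[(A)] The initial energy relative to $(\bar\rho,\bar u)$ is sufficiently small.
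\item[(B)] $\Omega$ is convex and $(\bar\rho,\bar u)=(\rho_\infty,u_\infty)$.
\end{enumerate}
Then
\begin{equation}\label{discrete}
\E(t+1)^\beta\lesssim\E(t)-\E(t+1)\qquad(t\ge0).
\end{equation}
The constant depends on the solution only through bounds for $E(0)$ and $\sup_t\norm{\rho}{s_0}$.
\end{prop}

\begin{proof}
\emph{Step 1. The instantaneous rotation.} Let $\omega(t)=I(\rho(t))^{-1}L$. The continuity equation gives $|\frac d{dt}I(\rho)|\lesssim\norm{\rho u}{1}\lesssim1$. By Lemma \ref{lm:korn}, $\omega$ is bounded and Lipschitz. Pass to the frame of Section \ref{sec:frame} for this $\omega(t)$. There $L(\rho,v)=0$, so
\begin{equation}\label{kornv}
\norm{v}{H^1}^2\lesssim D(u).
\end{equation}
In this frame $I(\rho)\omega=Q^\top L$ and $|\frac d{dt}I(\rho)|\lesssim\norm{v}{H^1}$. Set
\[
\eta=-I(\rho)^{-1}\bigl(\omega\times I(\rho)\omega\bigr)\in\rot ;
\]
this vector vanishes if $\dim\rot=1$. Since $(Q^\top L)'=-\omega\times Q^\top L$, differentiation gives
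\begin{equation}\label{eta}
|\omega'-\eta|\lesssim\norm{v}{H^1},\qquad|\omega'|+|\eta'|\lesssim|\eta|+\norm{v}{H^1}.
\end{equation}

\emph{Step 2. Large densities.} Let $k\ge1+\max\bar\rho$. Take a smooth function $0\le b\le1$ with $b=0$ on $[0,k/2]$ and $b=1$ on $[k,\infty)$. Put
\[
Y=\int\rho^\gamma b(\rho),\qquad w_1=\nabla\N b(\rho).
\]
Write $\gamma'=\gamma/(\gamma-1)$, and note that $\int b(\rho)\le(2/k)^\gamma Y$. We split $\rho=\rho(1-b)+\rho b$, where $\rho(1-b)\le k$ and $\norm{\rho b}{\gamma}\le Y^{1/\gamma}$. By \eqref{Nlow}, with $C$ independent of $k$,
\begin{align*}
\Lambda^\sharp(w_1)&\ge Y-C\norm{b(\rho)}{1}-Ck\norm{b(\rho)}{1}-CY^{1/\gamma}\norm{b(\rho)}{\gamma'}\\
&\ge(1-Ck^{1-\gamma})Y .
\end{align*}
We fix $k$ so large that
\begin{equation}\label{w1low}
\Lambda^\sharp(w_1)\ge Y/2 .
\end{equation}

Let $\sigma=\Theta(\rho)$. Here $\Theta$ is smooth and nondecreasing, $\Theta(\rho)\le\rho$, $\Theta(\rho)=\rho$ for $\rho\le k$, and $\Theta$ is constant for $\rho\ge2k$. Define $\Lambda$ by \eqref{Lambda}, and let $\eps=\eps(t)$ be its norm on $V$.

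\emph{Step 3. The static inequality.} We claim that
\begin{equation}\label{static}
|\eta|^2+\inf_\kappa\Pt_{\omega,\kappa}(\rho)^\beta\lesssim\eps^2+Y .
\end{equation}
All these quantities are invariant under the rotations $Q$, so we may argue in the original frame. The left side is bounded, so we may assume that $\eps^2+Y$ is small. For bounded $\kappa$ we have $\Pt_{\omega,\kappa}(\rho)\le\Pt_{\omega,\kappa}(\sigma)+CY$. Hence \eqref{static} follows from Proposition \ref{prop:static}, once we know that
\[
\norm{\sigma-\bar\rho}{1}+|\omega-\bar\omega|\le\delta_1 .
\]
In case (A) this holds because $|\sigma-\bar\rho|\le|\rho-\bar\rho|$ and $I(\rho)(\omega-\bar\omega)=L(\rho,u-\bar u)$.

In case (B) we argue by compactness. Take any sequence of densities $\rho_j$ of mass $M$ which obey the given bounds and have $\eps_j^2+Y_j\to0$. Along a subsequence, $\omega_j=I(\rho_j)^{-1}L\to\omega$ and $\eta_j\to\eta$. The gradients
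\[
\nabla\sigma_j^\gamma=\sigma_j(\nabla\Phi_{\omega_j}-\eta_j\times x)+o(1)
\]
are precompact in $H^{-1}$. Hence $\sigma_j^\gamma$ is precompact in $L^2$, and along a further subsequence $\sigma_j$ and $\rho_j$ converge in $L^1$ to some $\sigma$. The limit satisfies
\[
\int\sigma=M,\qquad I(\sigma)\omega=L,\qquad\nabla\sigma^\gamma=\sigma(\nabla\Phi_\omega-\eta\times x).
\]
In particular $\sigma$ is continuous. On the open set $\{\sigma>0\}$ we have $\nabla H'(\sigma)=\nabla\Phi_\omega-\eta\times x$. Taking the curl gives $\eta=0$.

On each component $O$ of $\{\sigma>0\}$ we thus have $H'(\sigma)=\Phi_\omega-\kappa_O$. The set $O$ is open and relatively closed in $\Omega\cap\{\Phi_\omega>\kappa_O\}$. As in \cite{FP}, we now use that these superlevel sets are connected and nested. It follows that there is only one component, and that $\sigma=\rho_{\omega,\kappa}$ for some $\kappa$. By Lemma \ref{lm:state}, $(\sigma,\omega)=(\bar\rho,\bar\omega)$. This proves \eqref{static}.

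By \eqref{pyth}, $\E\le\frac12\int\rho|v|^2+\inf_\kappa\Pt_{\omega,\kappa}(\rho)$. Since $\int\rho|v|^2\lesssim\min\{1,\norm{v}{H^1}^2\}$, we conclude that
\begin{equation}\label{Ebound}
\E^\beta\lesssim\norm{v}{H^1}^2+\eps^2+Y .
\end{equation}

\emph{Step 4. The two test fields.} Define $w_2\in V$ by $(w_2,z)_V=\Lambda(z)$ for all $z\in V$. Then $\Lambda(w_2)=\eps^2$, and
\[
\norm{w_1}{H^1}\lesssim Y^{1/2},\qquad\norm{w_2}{H^1}\lesssim\eps .
\]
By Lemma \ref{lm:split}, $w_1$ and $w_2$ are bounded in $W^{1,s}$ for every $s<\infty$, and their divergences are bounded in $L^\infty$. Comparing $\Lambda^\sharp$ with $\Lambda$ and using \eqref{eta}, we find
\begin{equation}\label{w2low}
\Lambda^\sharp(w_2)\ge\eps^2-CY-C\eps\norm{v}{H^1}.
\end{equation}
We claim that
\begin{equation}\label{dtw}
\norm{\partial_tw_1}{6}\lesssim\norm{v}{H^1},\qquad\norm{\partial_tw_2}{6}\lesssim\norm{v}{H^1}+|\eta| .
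\end{equation}
Let $\varrho$ be any of $b(\rho)$, $\sigma$ and $\sigma^\gamma$. Since $W^{1,6/5}\subset L^2$, the renormalized equation gives
\begin{equation}\label{ren}
\Bigl|\frac d{dt}\int\varrho\,\phi\Bigr|\lesssim\norm{v}{H^1}\norm{\phi}{W^{1,6/5}}
\end{equation}
for functions $\phi$ independent of time.

Take a smooth field $h$, and let $\nabla\phi$ be its gradient part, with $\langle\phi\rangle=0$. Then $\int w_1\cdot h=-\int b(\rho)\phi$ and $\norm{\phi}{W^{1,6/5}}\lesssim\norm{h}{6/5}$. By \eqref{ren}, this proves the first bound in \eqref{dtw}.

Next let $z\in V$ solve $(z,\varphi)_V=\int h\cdot\varphi$ for all $\varphi\in V$. Then $\int w_2\cdot h=\Lambda(z)$, and $\norm{z}{W^{2,6/5}}\lesssim\norm{h}{6/5}$ by \eqref{ADN}. Differentiating $\Lambda(z)$ in time with \eqref{ren} and \eqref{eta} proves the second bound.

Both fields can be used in \eqref{weak}. To see this, mollify them in time. Then mollify in space the bounded data $b(\rho)$, $\sigma^\gamma$ and $\sigma(\nabla\Phi_\omega-\eta\times x)$ of the elliptic problems that define them. The resulting fields are smooth and tangent. By Lemma \ref{lm:split} their divergences converge boundedly and, along a subsequence, almost everywhere. This suffices for the pressure term. The other terms converge because, for some $s>1$,
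\begin{equation}\label{flux}
\norm{\rho v}{6/5}\lesssim\norm{v}{H^1},\qquad\norm{\rho|v|^2}{s}\lesssim\norm{v}{H^1}^2 .
\end{equation}
Here $s_0>3/2$ is used.

\emph{Step 5. Conclusion.} Let $\chi\in C_c^\infty(t,t+1)$ be a translate of a fixed nonzero function with $0\le\chi\le1$. Integrate \eqref{weak} against $\chi^2$. For $w=w_1$ and $w=w_2$, \eqref{flux} gives
\[
\int_t^{t+1}\chi^2\Lambda^\sharp(w)\lesssim\int_t^{t+1}\Bigl(\chi\norm{v}{H^1}\bigl(\norm{w}{H^1}+\norm{\partial_tw}{6}\bigr)+\norm{v}{H^1}^2\Bigr).
\]
For $w_1$, we use \eqref{w1low}, \eqref{dtw} and Young's inequality to get
\[
\int_t^{t+1}\chi^2Y\lesssim\int_t^{t+1}\norm{v}{H^1}^2 .
\]
For $w_2$, we use \eqref{w2low}, \eqref{dtw} and the bound $|\eta|\lesssim\eps+Y^{1/2}$ from \eqref{static}. This gives the same estimate for $\int_t^{t+1}\chi^2\eps^2$. By the monotonicity of $\E$, \eqref{Ebound} and \eqref{kornv},
\[
\E(t+1)^\beta\lesssim\int_t^{t+1}\chi^2\E^\beta\lesssim\int_t^{t+1}D(u)\le\E(t)-\E(t+1). \qedhere
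\]
\end{proof}

If $\beta=1$, then \eqref{discrete} gives $\E(t)\le C\E(0)e^{-ct}$. If $\beta>1$, it gives
\[
\E(j+1)^{1-\beta}-\E(j)^{1-\beta}\ge c
\]
as long as $\E(j+1)>0$; one treats the cases $\E(j+1)\ge\E(j)/2$ and $\E(j+1)<\E(j)/2$ separately. Hence $\E(t)\lesssim(1+t)^{-1/(\beta-1)}$. For $\beta=3-1/\gamma$ this exponent is $\gamma/(2\gamma-1)$.

\paragraph{Proof of Theorem \ref{thm:weak}.}
Apply case (B) of Proposition \ref{prop:decay}, with $s_0=\gamma$ if $\gamma>3/2$ and $s_0=2$ otherwise.\hfill$\square$

\subsection{Global Existence and Asymptotic Stability}

We use \eqref{RNS} with constant $\omega$. The next lemma follows the usual fixed point scheme; compare \cite{CCK} for the no-slip condition.

\begin{lm}\label{lm:local}
Let $\rho_0\in W^{1,p}$ be positive on $\overline\Omega$, and let $v_0\in H^2$ satisfy \eqref{slip}. Then a regular solution exists on an interval whose length depends only on bounds for $\norm{\rho_0}{W^{1,p}}$, $\norm{1/\rho_0}{\infty}$ and $\norm{v_0}{H^2}$.
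\end{lm}

\begin{proof}
Let $\mathcal K$ be the set of $w\in L^2(0,T;V)$ with $w(0)=v_0$ whose norms in the velocity spaces of \eqref{regular} are at most $A$. It is closed in $L^2(0,T;V)$. For large $A$ it contains the solution of $\partial_tw=\dv\St(w)$ with \eqref{slip}. Below, $C_0$ depends only on the bounds for the data, $C_A$ also depends on $A$, and $T$ is small in terms of $A$.

Given $w\in\mathcal K$, solve $\partial_t\rho+\dv(\rho w)=0$ by characteristics. Then
\[
\norm{\rho}{W^{1,p}}+\norm{1/\rho}{\infty}\le C_0,\qquad\norm{\partial_t\rho}{p}\le C_A .
\]
Put $h=\rho(\nabla\Phi-2\omega\times w-w\cdot\nabla w)-\nabla\rho^\gamma$. Since $\norm{w}{H^1}\le C_0$, we have
\[
\norm{h(0)}{2}\le C_0,\qquad\norm{h}{2}\le C_0A^{1/2},\qquad\norm{h}{p}+\norm{\partial_th}{V'}\le C_A .
\]
For the last bound, integrate by parts in the terms $\rho w\cdot\nabla\partial_tw$ and $\nabla\partial_t\rho^\gamma$.

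Solve $\rho\,\partial_tv-\dv\St(v)=h$ with \eqref{slip} and $v(0)=v_0$ by Galerkin's method, using the eigenfunctions of $\dv\St$. Testing the time derivative of the equation with $\partial_tv$ bounds $\partial_tv$ by $C_0$ in $L^\infty_tL^2\cap L^2_tV$. By \eqref{ADN}, $v$ is then bounded by $C_0A^{1/2}$ in $L^\infty_tH^2\cap L^2_tW^{2,p}$. Thus $v\in\mathcal K$ when $A$ is large.

For two elements of $\mathcal K$ with difference $\delta w$, the $L^2$ estimates for the two equations give
\[
\norm{\delta\rho}{L^\infty_tL^2}+\norm{\delta v}{L^2_tV}\le C_AT^{1/2}\norm{\delta w}{L^2_tV}.
\]
Hence $w\mapsto v$ is a contraction for small $T$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:main}.}
By \eqref{pyth}, both $\E(0)$ and $\E_{\bar\omega,\bar\kappa}(\rho_\infty,u_\infty)$ are at most $\delta_0$. The second bound forces $\rho_\infty\to\bar\rho$ in $L^1$ as $\delta_0\to0$. It then forces the angular velocity of $u_\infty$ to tend to $\bar\omega$, and so the parameter $\kappa$ of $\rho_\infty$ tends to $\bar\kappa$. We may therefore apply Sections \ref{sec:vel} and \ref{sec:den} with $(\rho_\infty,u_\infty)$ as the reference state, after enlarging $K$.

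\emph{Uniqueness.} Let $(\rho_i,v_i)$, $i=1,2$, be strong solutions with the same data, and let $\delta\rho,\delta v$ be their differences. The continuity equations give
\[
\frac d{dt}\norm{\delta\rho}{2}\lesssim\norm{\nabla v_1}{\infty}\norm{\delta\rho}{2}+\norm{\delta v}{H^1}.
\]
Hence $\norm{\delta\rho(t)}{2}^2\lesssim t\int_0^t\norm{\delta v}{H^1}^2$ on bounded time intervals. Test the difference of the momentum equations with $\delta v$, and use Lemma \ref{lm:korn}:
\begin{align*}
\frac d{dt}\int\rho_1|\delta v|^2+c\norm{\delta v}{H^1}^2&\lesssim(1+\norm{\nabla v_2}{\infty})\int\rho_1|\delta v|^2\\
&\qquad+(1+\norm{\dot v_2}{H^1}^2)\,t\int_0^t\norm{\delta v}{H^1}^2 .
\end{align*}
The coefficients are integrable. Also $\int\rho_1|\delta v|^2\to0$ as $t\to0$, because $\rho_1\delta v=\delta(\rho v)-v_2\,\delta\rho\to0$ in $L^2$. Gronwall's inequality gives uniqueness.

\emph{Existence.} Suppose first that the data are as in Lemma \ref{lm:local}. Let $[0,T)$ be the maximal interval of the regular solution. By Lemma \ref{lm:density} and continuity, \eqref{apriori} holds on all of $[0,T)$. If $T<\infty$, the same lemma bounds $\norm{\rho}{W^{1,p}}$ and $\int_0^T\norm{\dv v}{\infty}$, and hence also $\norm{1/\rho}{\infty}$. Lemma \ref{lm:second} and \eqref{vsplit} bound $\norm{v}{H^2}$ on $[T/2,T)$. Lemma \ref{lm:local} then extends the solution beyond $T$, a contradiction. Thus $T=\infty$.

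For general data, replace $\rho_0$ by $\rho_0+1/j$. Approximate $v_0$ in $V$ by $H^2$ fields satisfying \eqref{slip}, for instance by its eigenfunction expansion. Lemmas \ref{lm:first}--\ref{lm:density} bound the corresponding solutions, uniformly in $j$, in the spaces that define strong solutions. They also bound $\partial_t\rho$ in $L^\infty_tL^2$, and $\partial_t(\rho v)$ and $\sqrt t\,\partial_tv$ in $L^2_tL^2$, on each bounded interval.

By the Aubin--Lions lemma, along a subsequence the densities converge uniformly and the velocities converge in $L^2_tH^1$. The limit is a strong solution with the prescribed data. It satisfies the energy equality and inherits the estimates of Sections \ref{sec:vel} and \ref{sec:den}. In particular, \eqref{norms} follows from \eqref{basic}, \eqref{W16} and \eqref{small}.

\emph{Decay.} The density is bounded. Hence case (A) of Proposition \ref{prop:decay} gives the decay of $\E$ asserted in (i) and (ii).

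It remains to prove the last assertion of (i). Here $\rho_\infty$ is smooth and positive, and $\rho$ is positive at every finite time. By \eqref{logrho}, the function $\zeta=\log(\rho/\rho_\infty)$ satisfies
\[
\nu\dot\zeta+\rho_\infty^\gamma(e^{\gamma\zeta}-1)=\Xi_1:=\Xi-\nu v\cdot\nabla\log\rho_\infty .
\]
Put $h(t)=\norm{\Xi_1}{W^{1,p}}+\norm{\tilde v}{W^{2,p}}$. By \eqref{vsplit}, \eqref{interp}, \eqref{norms} and Lemma \ref{lm:second},
\[
\int_t^{t+1}h\lesssim e^{-ct}\qquad(t\ge2).
\]
Integration along particle paths shows first that $\zeta$ is bounded, and then that $\norm{\zeta}{\infty}\lesssim e^{-ct}$. Differentiating the equation in $x$ and using \eqref{Nlog}, we get
\begin{gather*}
\frac d{dt}\norm{\nabla\zeta}{p}+c\norm{\nabla\zeta}{p}\lesssim\norm{\nabla v}{\infty}\norm{\nabla\zeta}{p}+e^{-ct}+h,\\
\norm{\nabla v}{\infty}\lesssim e^{-ct}\log(e+\norm{\nabla\zeta}{p})+h .
\end{gather*}
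Gronwall's inequality for $\log(e+\norm{\nabla\zeta}{p})$ shows that $\norm{\nabla\zeta}{p}$ is bounded. So $\norm{\nabla v}{\infty}$ is integrable on $(2,\infty)$, and the first inequality yields $\norm{\nabla\zeta}{p}\lesssim e^{-ct}$. Finally, \eqref{vsplit} and \eqref{small} give $\norm{v}{H^2}\lesssim e^{-ct}$.\hfill$\square$

\subsection{Lower Bounds in the Presence of Vacuum}

\paragraph{Proof of Theorem \ref{thm:slow}.}
Both assertions are clear unless $\E(t)\to0$, which we assume. The density is positive at every finite time, because $\dv u\in L^1_tL^\infty$ on bounded intervals. Let $\underline\rho(t)=\min_{\overline\Omega}\rho(t)$.

(i) By Lemma \ref{lm:density}, $\int_0^t\norm{\Xi}{\infty}=o(t)$. Fix $0<\delta<\underline\rho(0)$. Wherever $\rho\le\delta$, \eqref{logrho} gives
\[
\nu(\log\rho)^{\displaystyle\cdot}\ge-\delta^\gamma-\norm{\Xi}{\infty}.
\]
Hence $\nu\log\underline\rho(t)\ge\nu\log\delta-\delta^\gamma t-o(t)$. Since $\delta$ is arbitrary, $\underline\rho(t)\ge e^{-o(t)}$.

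The function $\rho_\infty^{\gamma-1}$ is Lipschitz and vanishes at a point of $\overline\Omega$. Therefore $\rho_\infty\le\underline\rho(t)/2$ on a set of measure at least $c\,\underline\rho(t)^{3(\gamma-1)}$. On that set $H(\rho|\rho_\infty)\gtrsim\underline\rho(t)^\gamma$. Thus
\[
\E(t)\gtrsim\underline\rho(t)^{4\gamma-3}\ge e^{-o(t)} .
\]

(ii) Let $Z=\{\rho_\infty=0\}$ and $0<T<t$. For $s\in[T,t]$, let $Z_s$ be the set occupied at time $s$ by the particles that lie in $Z$ at time $t$. Then
\[
\frac d{ds}|Z_s|=\int_{Z_s}\dv u\le|Z_s|^{1/2}\norm{\dv u}{2},
\]
and so
\[
|Z|^{1/2}\le|Z_T|^{1/2}+\frac12\int_T^t\norm{\dv u}{2}\,ds .
\]
By conservation of mass, $\underline\rho(T)|Z_T|\le\int_Z\rho(t)$. The right side tends to zero as $t\to\infty$. Hence
\[
\int_T^\infty\norm{\dv u}{2}\,ds\ge2|Z|^{1/2}\qquad\text{for every }T,
\]
and this integral must diverge. On the other hand, the energy inequality gives
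\[
\int_{2^j}^{2^{j+1}}\norm{\dv u}{2}\,ds\lesssim\bigl(2^j\E(2^j)\bigr)^{1/2}\lesssim\int_{2^{j-1}}^{2^j}\bigl(\E(s)/s\bigr)^{1/2}\,ds .
\]
Summing over $j\ge1$ completes the proof.\hfill$\square$

\end{document}
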